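\documentclass{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\H}{{\mathcal H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}

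\title{Hecke algebras of finite Coxeter groups and
the representation type of their blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the representation type of every block of the one parameter Hecke
algebra of an arbitrary finite Coxeter group, for $q\ne1$, in characteristic
zero and in all good characteristics. A block is finite if its defect is at
most one, tame if its defect is two and $q=-1$, and wild otherwise.
It follows that the Poincar\'e polynomial decides the representation type of
the whole algebra for all finite Coxeter groups, and that the non--simple
finite blocks are Brauer line algebras, as conjectured by Ariki.
The criterion is false in bad characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an algebraically closed field $F$ of characteristic $\ell\ge0$.
A finite dimensional $F$--algebra is {\sf finite} if it has finitely many
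indecomposable modules up to isomorphism. It is {\sf tame} if it is not finite
and its indecomposable modules of each dimension are covered by finitely many
one parameter families. It is {\sf wild} if some bimodule, free of finite rank
over $F\langle X,Y\rangle$, embeds the classification of finite dimensional
$F\langle X,Y\rangle$--modules into that of its own modules.
By Drozd's theorem \cite{Dr}, exactly one of the three occurs.

\subsection{}
Let $(W,S)$ be a finite Coxeter system with Poincar\'e polynomial $P_W$.
Let $q\in F^\times$ have order $e\ge2$, possibly infinite, and let
$\H=\H_W(q)$ be the Hecke algebra, with quadratic relations
$(T_s-q)(T_s+1)=0$. We assume throughout that $\ell$ is zero or {\sf good}.
That is, we exclude $2$ for components of type $B_n$ or $D_n$;
$2,3$ for $F_4,E_6,E_7$; $2,3,5$ for $E_8,H_4$; $2,5$ for $H_3$; and the
divisors of $m$ for $I_2(m)$, $m\ge5$.

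Uno \cite{U} conjectured that $\H$ is finite exactly when $q$ is not a
multiple root of $P_W$, and treated type $A$ and rank two. For classical types,
Ariki \cite{A1}, building on \cite{AM}, showed that the multiplicity of this
root also separates tame from wild. The individual blocks were classified by
Erdmann and Nakano \cite{EN} in type $A$ and by Ariki \cite{A2} in types $B$
and $D$. In \cite{A2} he conjectured that, in exceptional types and good
characteristic too, the finite blocks are Brauer tree algebras of straight
lines without exceptional vertex. For exceptional Weyl groups, Miyachi
\cite{M1} proved Uno's conjecture when the characteristic is not too small,
and he reported on blocks of type $F_4$ in \cite{M2}.

Here we complete the picture. The {\sf defect} $d(B)$ of a block $B$ is the
largest order of vanishing at $q$ of the Schur elements of its characters.
Our main result, Theorem \ref{main}, says that, for every $W$, the block $B$ is
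\begin{itemize}
\item[--] finite if $d(B)\le1$,
\item[--] tame if $e=2$ and $d(B)=2$,
\item[--] wild otherwise.
\end{itemize}
Corollary \ref{poincare} extends the main theorem of \cite{A1} to all finite
Coxeter groups, and Corollary \ref{conjecture} proves Ariki's conjecture for
one parameter Hecke algebras. Remark \ref{bad} shows that the hypothesis on
$\ell$ cannot be dropped. We do not classify the blocks in bad characteristic.

We compute no decomposition matrices. Instead, we attach to $B$ a cuspidal
block of a parabolic subalgebra and work with the induced modules in the stable
category. This is modelled on Harish-Chandra theory, and on its version for
Cherednik algebras in \cite{LSA}. If the parabolic subalgebra has rank at least
three, a single argument proves wildness (Theorem \ref{rank three}). For the
cases left over we quote the classification in classical types, and we read
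from published tables which blocks of exceptional type have defect at least
two.

Section 2 collects the tools. Section 3 treats defect one and cuspidal blocks,
and section 4 contains the uniform argument. Irreducible Coxeter groups are
finished in section 5 and arbitrary ones in section 6.

\section{Preliminaries}

\subsection{}
We use the following facts freely. An algebra $A$ is wild if a factor algebra,
or $\epsilon A\epsilon$ for an idempotent $\epsilon$, is wild. The algebra
$F[x,y]/(x^2,y^2)$ is tame, while $F[x,y]/(x^3,y^2)$ and local algebras whose
quiver has three loops are wild \cite{Rin}. Suppose that there are exact functors
in both directions between $A$--modules and $A'$--modules such that every
$A$--module is a direct summand of its image under the composite. If $A$ is wild,
or is not finite, then the same holds for $A'$ \cite[Proposition 2.3]{EN}.

Let $A$ be a symmetric algebra. We write $\cT(A)$ for its stable module
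category, $\sHom$ for the morphisms there, and $[1]=\Omega^{-1}$.
Composition, followed by a linear form on $\sHom(N[1],N)$, is a perfect pairing
\begin{equation}\label{dual}
\sHom(M,N)\times\sHom(N[1],M)\longrightarrow F.
\end{equation}

\begin{lem}\label{count}
Assume that $A$ is not wild. Let $P,Q$ be $A$--modules and
$Z\subset\sHom(P,Q)$ a subspace. For $\xi\in Z$ put
$I_\xi=\sEnd(Q)\xi+\xi\,\sEnd(P)$. Then some $\xi\in Z$ satisfies
\[
\dim Z\le\dim(Z\cap I_\xi)+\dim\sHom(Q,P[1])+\dim P[1]+\dim Q .
\]
\end{lem}
\begin{proof}
Put $P'=P[1]$ and $n=\dim P'+\dim Q$, and regard $Z$ as a subspace of
$\Ext^1(P',Q)$. The cocycles representing elements of $Z$ form an affine
subspace $\tilde Z$ of the variety of $n$--dimensional modules. Each such module
has at most $n$ indecomposable summands, and $A$ is not wild, so the variety is
a finite union of sets $GL_n\cdot C$ with $C$ constructible and $\dim C\le n$.
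For one of these $C$, the set of pairs $(\xi,c)\in\tilde Z\times C$ lying in the
same orbit has dimension at least $\dim\tilde Z$. Projecting to $C$, we find an
orbit that meets $\tilde Z$ in codimension at most $n$.

Take $\xi$ on a component of this intersection of largest dimension, with triangle
\[
Q\stackrel{\iota}{\longrightarrow}M\stackrel{\pi}{\longrightarrow}P'
\stackrel{\xi}{\longrightarrow}Q[1].
\]
The tangent space to the orbit of $M$ consists of the coboundaries. Hence the map
$Z\to\Ext^1(M,M)$, $\alpha\mapsto\iota[1]\alpha\pi$, has rank at most $n$.

Now $\iota[1]\alpha\pi=0$ if and only if $\iota[1]\alpha=\beta[1]\xi$ for some
$\beta:Q\to M$. If moreover $\pi\beta=0$, then $\beta=\iota\gamma$ and
$\iota[1](\alpha-\gamma[1]\xi)=0$, so $\alpha\in I_\xi$. The condition
$\pi\beta=0$ has codimension at most $\dim\sHom(Q,P')$ in the space of such pairs
$(\alpha,\beta)$. This gives the inequality.
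\end{proof}

\begin{cor}\label{jump}
If $A$ is not wild, then for all modules $M,N$ and all $j\ge1$,
\[
\dim\Ext^{j+2}(M,N)\le\dim\Ext^j(M,N)+\dim\sEnd(M)+\dim\sEnd(N).
\]
\end{cor}
\begin{proof}
Take $P=M[-j-2]^{\oplus n}$, $Q=N^{\oplus n}$ and $Z=\sHom(P,Q)$. Use
\eqref{dual}, divide by $n^2$ and let $n\to\infty$.
\end{proof}

The idea of counting extensions is Rickard's \cite{Ric}. His complexity
criterion, used in \cite{A1}, was later found to be unreliable (see the first
footnote of \cite{A2}). We do not quote it, which is why the count is given in
full. The next lemma is Geiss's argument \cite{Gs}, \cite{CB} over a discrete
valuation ring.

\begin{lem}\label{degeneration}
Let $\tilde A$ be an algebra, free of finite rank over a complete discrete
valuation ring with residue field $F$. If its geometric generic fibre is wild,
then so is $\tilde A\otimes F$.
\end{lem}
\begin{proof}
By \cite{Gs}, \cite{CB}, an algebra is wild if and only if, for some $n$ and $s$,
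the closed set of $n$--dimensional modules with $\dim\End\ge s$ has dimension
greater than $n^2-s+n$. These sets are the fibres of a closed subscheme defined
over the valuation ring. After a finite extension, the generic fibre has a
geometrically irreducible component $C$ of too large dimension with a rational
point. As $C$ is $GL_n$--stable and every module has a lattice, the closure of
$C$ meets the special fibre. It does so in dimension $\dim C$.
\end{proof}

\subsection{}
Let $\O=F[[t]]$, with fraction field $\mathbb K$, and let $\bH$ be the Hecke
algebra over $\O$ with parameter $u=q+t$. A {\sf lattice} is an $\bH$--module
free of finite rank over $\O$, and $\bar L=L/tL$. Each block $B$ of $\H$ lifts
to a block $\bB$ of $\bH$. The algebra $\mathbb K\bH$ is split semisimple, and
its characters are labelled by those of $W$, compatibly with restriction to
the parabolic subalgebras $\bH_K$, $K\subset S$. We need the following
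facts, for which general references are \cite{GP} and \cite{GJ}.

\begin{itemize}
\item[(H1)]
The symmetrizing form is $\tau=\sum_\chi\chi/c_\chi$. Each Schur element $c_\chi$
divides $P_W(u)$, which is the Schur element of the trivial character.
The $t$--adic valuation of $c_\chi$ is the {\sf defect} $d(\chi)$, and
$d(B)=\max_{\chi\in B}d(\chi)$. A character of defect zero forms a simple block.

\item[(H2)]
Let $\omega_\chi\in\mathbb Z$ be the scalar by which the sum of all reflections
acts in the character $\chi$ of $W$. The central element $z=T_{w_0}^2$ acts in
$\chi$ by $z_\chi=u^{l(w_0)+\omega_\chi}$. The involution
$\theta:T_s\mapsto-uT_s^{-1}$ sends $\chi$ to $\chi\otimes\sgn$, and so changes
the sign of $\omega_\chi$.

\item[(H3)]
There is an injection $\mu\mapsto\chi_\mu$ from simple $\H$--modules to
characters such that the decomposition numbers satisfy $d_{\chi_\mu\mu}=1$, and
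$\omega_\chi<\omega_{\chi_\mu}$ whenever $d_{\chi\mu}\ne0$ and $\chi\ne\chi_\mu$.
This comes from Geck's cellular basis \cite{G2}, \cite[Chapters 2, 3]{GJ}, because
$\omega_\chi=\mathbf a_{\chi\otimes\sgn}-\mathbf a_\chi$ is strictly monotone along
the order on two--sided cells.

\item[(H4)]
Induction $\Ind_K$ and restriction $\Res_K$ are exact and biadjoint. As an
$\bH_K$--bimodule, $\bH$ is a direct sum of the bimodules $\bH_KT_x$, for
distinguished $x$ with $xKx^{-1}=K$, and of bimodules induced from proper
parabolic subalgebras of $\bH_K$.

\item[(H5)]
Let $r=|S|$. For every lattice $L$ there is an exact sequence \cite{K}, \cite{LS}
\[
0\to L^\theta\to C_{r-1}\to\cdots\to C_0\to L\to0,\qquad
C_i=\bigoplus_{|K|=r-1-i}\Ind_K\Res_KL,
\]
in which the maps out of the $C_i$ are signed sums of the natural surjections.
\end{itemize}

Suppose that $\ell>0$ and $e<\infty$. Lift $q$ to a root of unity $\zeta$ of
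order $e$ in the Witt vectors of $F$, and let $d_0(\chi)\le d(\chi)$ be the
defect of $\chi$ for the Hecke algebra with parameter $\zeta$ in characteristic
zero. If $\ell=0$, put $d_0=d$. If $e=\infty$, all defects vanish.

\begin{lem}\label{compare}
If $d_0(\chi)\ne d(\chi)$, then $d_0(\chi)\ge2$, and $d_0(\chi)\ge3$ when $e=2$.
Consequently, the wildness assertions of Theorem \ref{main} for a given $W$
follow from their characteristic zero case.
\end{lem}
\begin{proof}
We may take $W$ irreducible. The generic Schur element must have a root of order
$e\ell^k$ with $k\ge1$, so $e\ell$ divides a degree of $W$.

In classical types, $d_0(\chi)$ is the weight, which counts the pairs formed by a
bead and an earlier gap on a runner of an abacus \cite{CJ}. By the hook formula,
such a root comes from a pair whose distance is divisible by $\ell$. Thus
$d_0(\chi)\ge\ell$, and $\ell\ge3$ if $e=2$.

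In the other types, only $e=2$ with $(W,\ell)=(H_3,3)$, $(E_7,5)$, $(E_7,7)$ or
$(E_8,7)$ can occur. In these cases every Schur element divisible by
$\Phi_{2\ell}$ is divisible by $\Phi_2^3$ \cite[Appendix E]{GP}.

For the last statement, lift $B$ to the Witt vectors. The generic fibre is a sum
of blocks with the same characters as $B$, and Lemma \ref{degeneration} applies.
\end{proof}

\subsection{}
Let $\cT(\bB)$ be the category of $\bB$--lattices modulo projectives. It is
a triangulated Krull--Schmidt category. For an endomorphism $f$ of $L$, put
$\Tr(f)=\sum_\chi c_\chi^{-1}\operatorname{tr}(f_\chi)$, where $f_\chi$ is the
induced map on the multiplicity space of $\chi$ in $\mathbb KL$. Then
\begin{equation}\label{latdual}
\sHom(L,L')\times\sHom(L',L)\longrightarrow\mathbb K/\O,\qquad
(f,g)\mapsto\Tr(gf)
\end{equation}
is a perfect pairing; compare \cite{EGKL}. Indeed, in terms of dual bases of
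$\bH$, the maps factoring through projectives are the sums $\sum b\phi b^\vee$
with $\phi$ an $\O$--linear map, and the Schur relations give
$\Tr(g\sum b\phi b^\vee)=\operatorname{tr}(g\phi)$.

So $t^{d(B)}$ kills all morphisms of $\cT(\bB)$, and $\sEnd(L)=\O/(c_\chi)$ if
$L$ affords $\chi$. There are also natural exact sequences
\begin{equation}\label{reduction}
0\to\sHom(L,L'[j])/t\to\sHom(\bar L,\bar L'[j])\to
{}_t\sHom(L,L'[j+1])\to0,
\end{equation}
where ${}_t(-)$ is the kernel of $t$.

\begin{lem}\label{connected}
\begin{itemize}
\item[(1)]
If $\cT(\bB)=\mathcal A\oplus\mathcal A'$, where the summands are closed under
shifts and have no morphisms between them, then one of them is zero.
\item[(2)]
If $\sEnd(L)=F$ for some $\bB$--lattice $L$, then every indecomposable object
of $\cT(\bB)$ is a shift of $L$, and $d(B)=1$.
\end{itemize}
\end{lem}
\begin{proof}
(1) By \eqref{reduction}, the reductions of $\mathcal A$ and $\mathcal A'$ generate
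mutually orthogonal thick subcategories of $\cT(B)$. Their direct sum contains all
simple modules, by (H3) and descending induction on $\omega_{\chi_\mu}$. As the
quiver of $B$ is connected, all simple modules lie in the same summand. The other
summand is then zero, and a lattice with projective reduction is projective.

(2) By \eqref{latdual}, every non--zero morphism from or to a shift of $L$ splits.
Apply (1).
\end{proof}

\begin{lem}\label{three}
Assume that $\ell=0$.
\begin{itemize}
\item[(1)]
If a lattice affording $\chi$ is a shift of one affording $\chi'$, and
$\omega_\chi\ne\omega_{\chi'}$, then $d(\chi)\le1$.
\item[(2)]
If $d(B)\ge2$, then $d(\chi)\ge2$ for all $\chi\in B$, and $\omega$ takes at least
three values on the constituents of each indecomposable projective
$\bB$--lattice.
\end{itemize}
\end{lem}
\begin{proof}
If $\omega_\chi\ne\omega_{\chi'}$, then $z_\chi-z_{\chi'}$ has valuation at most one.
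In (1) this element kills $\O/(c_\chi)$, since the action of $z$ commutes with shifts.

The first part of (2) follows from Lemma \ref{connected}(2). Let $\epsilon$ be a
primitive idempotent for $\mu$, and let $y=\prod(z-z_\chi)$, with one factor for
each value $\omega_\chi\ne\omega_{\chi_\mu}$ taken on $\bB\epsilon$. By (H3),
\[
\tau(\epsilon y)=c_{\chi_\mu}^{-1}\prod(z_{\chi_\mu}-z_\chi).
\]
This lies in $\O$, so there are at least two factors.
\end{proof}

The following is an analogue of Nagao's theorem for group algebras.

\begin{lem}\label{nagao}
Let $L$ be a $\bB$--lattice and $N$ an indecomposable summand of $\Res_KL$, lying
in a block $\bb$ of $\bH_K$. Assume that $N$ is not a summand of a lattice induced
from a proper parabolic subalgebra of $\bH_K$. Then every $\bb$--lattice is a summand
of the restriction of a $\bB$--lattice. If $b$ is wild, or is not finite,
then the same holds for $B$.

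The assumption holds if $t^{d}\sEnd(N)\ne0$, where $d$ bounds the defects for all
proper parabolic subalgebras of $\bH_K$.
\end{lem}
\begin{proof}
The multiplication $\bB\otimes_{\bH_K}L\to L$ splits over $\bH_K$. So $N$ is a summand
of $\mathcal M\otimes_{\bH_K}L$ for an indecomposable $\bH_K$--bimodule summand
$\mathcal M$ of $\bB$. By (H4) and the assumption, $\mathcal M\simeq\bb T_x$ for some $x$.
Thus every $\bb$--lattice, and every $b$--module, is recovered as a summand by
twisting, inducing to the block, and restricting. The last sentence holds because
$t^d$ kills the stable endomorphisms of the induced lattices.
\end{proof}

\section{The case of defect one}

\subsection{}
A {\sf Brauer line algebra} is the Brauer tree algebra of a straight line without
exceptional vertex. For Weyl groups in characteristic zero, the shape of the blocks
of defect one was found by Geck \cite{G1}. We give a proof that covers our setting.

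\begin{prop}\label{line}
If $d(B)=1$, then $B$ is Morita--equivalent to a Brauer line algebra, and so is finite.
Its characters $\chi_0,\dots,\chi_n$ can be numbered so that
$\omega_{\chi_0}>\dots>\omega_{\chi_n}$ and the indecomposable projective lattices
afford $\chi_{i-1}+\chi_i$, $1\le i\le n$. Moreover, $n=1$ if and only if $e=2$.
\end{prop}
\begin{proof}
All characters of $B$ have defect one. Let $\epsilon$ be a primitive idempotent for
$\mu$, and choose a maximal order $\Gamma=\prod_\chi M_{d_{\chi\mu}}(\O)$ containing
$\Lambda=\epsilon\bB\epsilon$. With respect to $\tau$, the order $\Lambda$ is self--dual
and the dual of $\Gamma$ is $t\Gamma$. So $\Lambda/t\Gamma$ is a local subalgebra
of $\Gamma/t\Gamma$ of half the dimension. It can be put in triangular form with
scalar diagonal, whence
\[
\tfrac12\sum_\chi d_{\chi\mu}^2\le1+\tfrac12\sum_\chi d_{\chi\mu}(d_{\chi\mu}-1).
\]
Thus $\sum_\chi d_{\chi\mu}\le2$. Since $d_{\chi_\mu\mu}=1$ and
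$\sum_\chi d_{\chi\mu}^2$ is even, $\mu$ occurs in exactly two characters, once in each.

View the simple modules as edges of a connected graph on the characters, and order
the ends of each edge by $\omega$. By (H3), each vertex is the upper end of at most one
edge. Applying this to $B^\theta$, each vertex is the lower end of at most one edge.
So the graph is a line along which $\omega$ is strictly monotone.

The Cartan matrix is now tridiagonal with entries $1,2,1$. Thus the heart of the
projective cover of $D_i$ has the neighbours $D_{i\pm1}$ as its composition factors, and
it is semisimple because $\Ext^1(D_{i\pm1},D_{i\mp1})=0$. After rescaling the arrows we
obtain the relations of the Brauer line algebra.

If $e\ge3$, the reduction of $\chi$ determines the multiplicities of the eigenvalues of
each $T_s$, and hence $\omega_\chi$. So $n\ne1$. If $e=2$, projective lattices are free over
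each $\bH_{\{s\}}$, so $\chi_{i-1}(s)=-\chi_i(s)$ for all $s$. Then
$\omega_{\chi_{i-1}}>0>\omega_{\chi_i}$ for every $i$, which forces $n=1$.
\end{proof}

\subsection{}
In this subsection and in section 4 we assume that $\ell=0$.

\begin{defn}
A non--simple block $\bb$ of $\bH_J$ is {\sf cuspidal} if all its lattices are projective
over every proper parabolic subalgebra of $\bH_J$. Its {\sf rank} is $|J|$. It is
{\sf linked} to $B$ if the restriction of some $\bB$--lattice has a non--projective
summand in $\bb$.
\end{defn}

\begin{lem}\label{exists}
Some cuspidal block is linked to any given non--simple block $B$.
\end{lem}
\begin{proof}
Choose $J$ minimal such that the restriction to $\bH_J$ of some $\bB$--lattice has an
indecomposable non--projective summand $N$. By adjunction, there are no non--zero stable maps
to $N$ from lattices induced from smaller parabolic subalgebras. So Lemma \ref{nagao} applies,
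and the block of $N$ is cuspidal by the minimality of $J$.
\end{proof}

\begin{prop}\label{cuspidal}
A cuspidal block $\bb$ of rank $r$ has defect one, and its Brauer line has $n\ge r$ edges.
The indecomposable objects of $\cT(\bb)$ are the shifts of one lattice, whose period is at
least $2r$.
\end{prop}
\begin{proof}
By (H3), some character of $\bb$ has $\omega_\chi\ne0$. If $L$ affords it, then
$L^\theta\simeq L[-r]$ by (H5). So $d(b)=1$ by Lemmas \ref{three}(1) and \ref{connected}(2).

The virtual character $\phi=\sum(-1)^i\chi_i$ is orthogonal to the characters of all
projective lattices. By adjunction, any lattice induced from a proper parabolic subalgebra has
projective $\bb$--component. Hence $\phi$ vanishes on the proper parabolic subgroups of $W_J$,
and in particular on products of fewer than $r$ reflections. Evaluating $\phi$ on powers of the
sum of the reflections gives
\[
\sum_{i=0}^n(-1)^i\chi_i(1)\,\omega_{\chi_i}^{\,j}=0\qquad(0\le j<r).
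\]
The $\omega_{\chi_i}$ are distinct, so $n\ge r$ by the Vandermonde determinant.

Each of the $n$ indecomposable projective lattices has two irreducible quotient lattices.
These $2n$ lattices are pairwise non--isomorphic and non--projective, and they lie in one
orbit under shifts by Lemma \ref{connected}(2).
\end{proof}

An inequality of this kind for Cherednik algebras was suggested by Norton \cite[\S1]{N}.

\section{The case of a cuspidal block of rank at least three}

\subsection{}
This section is devoted to the following theorem.

\begin{thm}\label{rank three}
Assume that $\ell=0$ and $d(B)\ge2$. If a cuspidal block of rank at least three is linked
to $B$, then $B$ is wild.
\end{thm}

Let $\bb\subset\bH_J$ be the cuspidal block and let $X$ be a lattice affording its character
$\chi_0$. It is unique up to isomorphism, since $Y=\bar X$ is simple. Its period $p$ is at
least $6$, and congruences in this section are modulo $p$ unless stated otherwise. We have
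$\sHom(X,X[j])=F$ for $j\equiv0$ and $0$ otherwise. By \eqref{reduction},
$\sHom(Y,Y[j])=F$ for $j\equiv0,-1$ and $0$ otherwise.

Let $\cF$ and $\cG$ be induction from $\bb$ to $\bB$ and restriction from $\bB$ to $\bb$, followed
by the block projections. We use them on the stable categories of both lattices and modules.
A diagram automorphism which preserves $\bb$ preserves $\omega$, and hence fixes $X$.
So (H4) and cuspidality give $\cG\cF X\in\add X$. Also $\cF X\ne0$, as $\bb$ is linked to $B$.

Put $R=\sEnd(\cF X)$. By adjunction, $tR=0$ and $\sHom(\cF X,\cF X[j])=0$ for $j\not\equiv0$.
By \eqref{latdual}, $R$ is a symmetric $F$--algebra. By \eqref{reduction}, $R=\sEnd(\cF Y)$, and
for a summand $U$ of $\cF X$ we have an isomorphism of bimodules
$\sHom(\bar U[1],\bar U)\simeq\sEnd(U)$. Let $\eta_U$ correspond to the identity. It commutes
with $\sEnd(U)$. Define $\eta_X:Y[1]\to Y$ in the same way. By naturality, $\cF\eta_X$ is the
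direct sum of the $\eta_U$ over a decomposition of $\cF X$.

Call a lattice $L$ {\sf concentrated} if $\cG L\in\add X$, and a module $M$ {\sf concentrated} if
$\cG M\in\add Y$. Define right $R$--modules
\[
h(L)=\sHom(\cF X,L),\qquad h(M)=\sHom(\cF Y,M).
\]
If $L$ is concentrated, then so is $\bar L$, and $h(\bar L)=h(L)$. If $M$ is concentrated, adjunction
shows that $\sHom(M[j],\bar U)=0$ unless $j\equiv0,1$, and that composition with $\eta_U$ gives
\begin{equation}\label{eta}
\sHom(M,\bar U)\simeq\sHom(M[1],\bar U),\qquad
\sHom(\bar U,M)\simeq\sHom(\bar U[1],M).
\end{equation}

From now on $U$ denotes an indecomposable summand of $\cF X$ in $\cT(\bB)$. Then $h(U)$ is an
indecomposable projective $R$--module; let $D_U$ be its top. Put
\[
\nu(U)=\sum_M\dim\sHom(\bar U,M)=\sum_M[h(M):D_U],
\]
where $M$ runs over the isomorphism classes of indecomposable concentrated modules.
As $R$ is symmetric, the summands of $\cF Y$ contribute the length of $h(U)$ to this sum.
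That length is at least two, by Lemma \ref{connected}(2). So Theorem \ref{rank three}
follows from the three lemmas below.

\subsection{}
The count in the first lemma is the one which shows that a poset made of three incomparable
chains, with $1$, $4$ and $4$ elements, has wild representation type.

\begin{lem}\label{poset}
If $\nu(U)\ge5$ for some $U$, then $B$ is wild.
\end{lem}
\begin{proof}
The algebra $E=\sEnd(U)$ is local and symmetric. Let $x$ span its socle, and form the triangle
\[
\bar U[1]\stackrel{\eta_U}{\longrightarrow}\bar U\longrightarrow Q\longrightarrow\bar U[2].
\]
Let $M$ be concentrated. The long exact sequence and \eqref{eta} show that $\sHom(M[j],Q)=0$
unless $j\equiv0,3$. They also identify both $\sHom(M,Q)$ and $\sHom(M[3],Q)$ with
$\sHom(M,\bar U)$, naturally in $M$. Taking $M=\bar U$, we see that each element of $E$ extends
uniquely to an endomorphism of $Q$, and that $\sEnd(Q)=E$. Since $\eta_U$ commutes with $E$,
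the two identifications are $E$--linear.

By \eqref{dual}, $\sHom(Q,M[j])=0$ unless $j\equiv-1,2$. As $p\ge6$, we get
\begin{itemize}
\item[(a)]
$\sHom(Q,M[j])=0$ for $j=0,1,3,4$, and therefore $\sHom(Q,Q[1])=0$.
\end{itemize}
Next, $Q$ is a summand of the image under $\cF$ of the cone of $\eta_X$. So a morphism killed by
$\cG$ has zero composite with every morphism to $Q$. Since $\sHom(Y,Y[\pm3])=0$, we get
\begin{itemize}
\item[(b)]
for concentrated $M,M'$, all composites $M\to M'[3]\to Q$ and $M'[3]\to M\to Q$ vanish.
\end{itemize}

Suppose that $M$ is also indecomposable and that $xg\ne0$ for some $g:M\to\bar U$. By \eqref{dual}
and \eqref{eta}, there is $g':\bar U\to M$ with $xgg'\ne0$. Then $gg'$ is invertible, so
$M\simeq\bar U$. By the same two formulas, $\dim\sHom(M,\bar U)=\dim\sHom(\bar U,M)$. Hence there is
a direct sum $M$ of pairwise non--isomorphic indecomposable concentrated modules for which
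\[
H=\sHom(M,Q)/x\,\sHom(M,Q)
\]
has dimension at least $4$.

Take a composition series $0=H_0\subset H_1\subset\cdots$ of $H$ as a bimodule over the basic
algebras $E$ and $\sEnd(M)$. Its factors are one dimensional. For $1\le j\le4$, choose an
indecomposable summand $M_j$ of $M$ and $g_j:M_j\to Q$ representing a generator of $H_j/H_{j-1}$.
Choose a linear form $\lambda_j$ on $\sHom(M_j,Q)$ with $\lambda_j(g_j)=1$ which vanishes on the maps
whose class lies in $H_{j-1}$. Let $g'_j$ and $\lambda'_j$ be the corresponding data for $M_j[3]$.
Choose a linear form $\lambda_0$ on $E$ with $\lambda_0(x)=1$.

For $n\ge1$, put
\[
P=Q^{\oplus5n}\oplus\bigoplus_{j=1}^4M_j^{\oplus2n}\oplus\bigoplus_{j=1}^4M_j[3]^{\oplus2n}.
\]
Let $Z\subset\sHom(P,Q^{\oplus10n})$ consist of the maps $\xi=(A_0x,\,A_jg_j,\,A'_jg'_j)$, where the
$A$'s are scalar matrices. Then $\dim Z=210n^2$, and the $\lambda$'s define a projection of
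$\sHom(P,Q^{\oplus10n})$ onto $Z$. By (a), (b) and the choice of the $\lambda$'s, the projection of
$I_\xi$ consists of tuples of the form
\[
\Bigl(GA_0+A_0C_0,\quad GA_j+\sum_{k\ge j}A_kC_{kj},\quad GA'_j+\sum_{k\ge j}A'_kC'_{kj}\Bigr),
\]
with square scalar matrices $G$, $C_0$, $C_{kj}$, $C'_{kj}$. Therefore
\[
\dim(Z\cap I_\xi)\le100n^2+25n^2+2\cdot10\cdot4n^2=205n^2 .
\]
Also $\sHom(Q,P[1])=0$ by (a). If $B$ were not wild, Lemma \ref{count} would give
$210n^2\le205n^2+O(n)$, which is absurd.
\end{proof}

\subsection{}
It remains to find enough concentrated modules. For a $\bB$--lattice $L$, put
\[
\delta(L)=\Tr(t\cdot\operatorname{id}_L)\in\mathbb K/\O.
\]
This depends additively on the character of $L$ and vanishes on projectives, so it is additive on
triangles. It vanishes on the summands of $\cF X$, because $tR=0$. By Lemma \ref{three}(2), it does
not vanish on any irreducible $\bB$--lattice.

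\begin{lem}\label{long}
If every $h(U)$ has length at least three, then $\nu(U)\ge5$ for some $U$.
\end{lem}
\begin{proof}
Every lattice is filtered by irreducible ones, so there is an irreducible $L$ with $\cG L\ne0$.
We modify $L$ successively for $i=p-1,\dots,1$. At step $i$, choose $X'\in\add\cF X$ and a map
$X'\to L[i]$ which is surjective on $h$, and replace $L$ by the cone of $X'[-i]\to L$. This kills
$h(L[i])$ and changes no other $h(L[j])$ except for $j\equiv i-1$. We end with a concentrated
lattice $L'$.

We claim that $h(L')$ is not projective. Otherwise one more step produces $L''$ with $\cG L''=0$.
There is then a triangle $L_0\to L\to L''\to L_0[1]$, where $L_0$ is an iterated extension of shifts
of summands of $\cF X$. Its last map is zero by adjunction. Since $L$ is indecomposable and
$\cG L\ne0$, we get $L\simeq L_0$. But $\delta(L_0)=0$, a contradiction.

So the set $\mathcal V$ of indecomposable non--projective $R$--modules which are summands of
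$h(M)$, for a concentrated module $M$, is not empty. It is closed under $\Omega_R$. Indeed, if a map
to $M$ from $\add\cF Y$ induces a projective cover of $h(M)$, then its image under $\cG$ is a split
epimorphism, so its cocone is concentrated and has $h$ equal to $\Omega_Rh(M)$.

Take $V\in\mathcal V$ and $U$ with $D_U$ in the top of $V$. Then $D_U$ lies in the socle of
$\Omega_RV$, and
\[
\nu(U)\ge\operatorname{length}h(U)+\sum_{V'\in\mathcal V}[V':D_U].
\]
If $\nu(U)\le4$, then $V\simeq\Omega_RV$ and $[V:D_U]=1$. As $D_U$ lies in both the top and the socle
of $V$, we get $V=D_U$. Then $h(U)$ has length two, contrary to the assumption.
\end{proof}

The last lemma uses a subadditive function on an Auslander--Reiten component, in the manner
of \cite{HPR}.

\begin{lem}\label{short}
If $h(U)$ has length two, then $\nu(U)=\infty$.
\end{lem}
\begin{proof}
Here $\sEnd(U)=F[x]/(x^2)$, and a shift of an indecomposable summand of $\cF X$ has no non--zero
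maps to or from $U$ unless it is isomorphic to $U$. Since $[p]$ permutes the summands of $\cF X$,
the lattice $U$ has a finite period $p'$, which is a multiple of $p$. Put
\[
f(L)=\sum_{i\in\mathbb Z/p'}\dim\sHom(U,L[i])\,y^i\in\mathbb Z[y]/(y^{p'}-1),
\]
and let $|f|(L)$ be its value at $y=1$. It is positive on the non--zero objects of the thick
subcategory generated by $U$.

By \eqref{latdual}, each indecomposable $L\in\cT(\bB)$ has an Auslander--Reiten triangle
$L[-1]\to E(L)\to L\to L$, whose last map spans the socle of $\sEnd(L)$. Thus $\delta(E(L))=0$.
We have $f(E(L))=(1+y)f(L)$ if $L$ is not a shift of $U$, while $f(U)=2$ and $f(E(U))=1+y$.
Recall that if $L'$ is an indecomposable summand of $E(L)$, then $L[-1]$ is a summand of $E(L')$.

Put $L_1=U$ and $L_2=E(U)$. As long as $L_j$ is indecomposable and is not a shift of an earlier term,
define $L_{j+1}$ by $E(L_j)=L_{j-1}[-1]\oplus L_{j+1}$. By induction,
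\[
f(L_j)=1+y^{j-1},\qquad\delta(L_j)=0,\qquad L_j[p']\simeq L_j .
\]

Suppose that the process stops at $L_j$. If $L_j$ is decomposable, it has two summands, each with
$|f|=1$. For either summand $L'$ we have $|f|(E(L'))=2$, so $E(L')=L_{j-1}[-1]$. Thus, whichever way
the process stops, the shifts of the indecomposable summands of $L_1,\dots,L_j$ form a finite set
$\Gamma$ which is closed under taking summands of $E(-)$. At most two orbits in $\Gamma$ have
$\delta\ne0$.

A morphism to $\Gamma$ from an indecomposable object outside $\Gamma$ factors through arbitrarily long
chains of radical morphisms within $\Gamma$, and so it is zero. By \eqref{latdual} and Lemma
\ref{connected}(1), $\Gamma$ contains all indecomposable objects. By Lemma \ref{three}, however,
the irreducible lattices meet at least three orbits, and all of them have $\delta\ne0$.
So the process never stops.

Let $g_k(L)=\sum_{i\in\mathbb Z/p'}\operatorname{length}\sHom(L_k,L[i])$. Then $g_k(L_1)=2$ by
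\eqref{latdual}, and $g_k(E(L_j))=2g_k(L_j)$ for $j<k$. Hence $g_k(L_k)=2k$. As $t^{d(B)}$ kills all
morphisms, \eqref{reduction} shows that the reductions $\bar L_k$ with $k\equiv1\pmod{p'}$ fall into
infinitely many isomorphism classes in $\cT(B)$.

For these $k$ we have $f(L_k)=2$. So $\bar L_k$ is concentrated and
$\dim\sHom(\bar U,\bar L_k)=2$. Each indecomposable summand $M$ of $\bar L_k$ lies in the thick
subcategory generated by $\bar U$, so $\sHom(\bar U[i],M)\ne0$ for some $i$. By \eqref{reduction},
we may take $i\in\{0,1\}$, and by \eqref{eta} we may take $i=0$. Thus $\bar L_k$ has at most two
indecomposable summands, and each contributes to $\nu(U)$. It follows that $\nu(U)=\infty$.
\end{proof}

\section{The case of irreducible Coxeter groups}

\subsection{}
In this section we prove the following.

\begin{thm}\label{irreducible}
Let $W$ be irreducible. A block $B$ of $\H_W(q)$ is finite if $d(B)\le1$, tame if $e=2$ and
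$d(B)=2$, and wild otherwise.
\end{thm}

The first assertion is Proposition \ref{line}.

For types $A$, $B$ and $D$, it is proved in \cite[Theorem 1.2]{EN} and
\cite[Theorems A, B and Appendices 1, 2]{A2} that a block of the one parameter algebra is finite
if its weight is at most one, tame if $e=2$ and its weight is two, and wild otherwise. (The block
indexed by $(i,k)$ in \cite{A2} has weight $i+2k$, and the case $s=0$ occurs for us only when $e=2$.)
The weight equals $d_0$ by \cite{CJ}, so Lemma \ref{compare} gives the theorem.

For $I_2(m)$, (H1) shows that all defects are at most one unless $e=2$ and $m$ is even. In that case
the characters of degree two have defect zero. The four linear characters form a block of defect two,
namely the factor algebra $F[x,y]/(x^2,y^2)$, which is tame.

\subsection{}
We are left with $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$. We use two facts about their blocks
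in characteristic zero, taken from \cite[Appendix F]{GP}; see also \cite[Chapter 7]{GJ}.
The {\sf principal} block is the one containing the trivial character.

\begin{itemize}
\item[(T1)]
Let $e=2$. The principal block has defect at least three. The only other blocks of defect at least two
are those of the reflection character $\phi_{4,1}$ of $F_4$, of $\phi_{56,3}$ in $E_7$, and of
$\phi_{112,3}$ in $E_8$. Their defects are $2$, $3$ and $4$.
\item[(T2)]
Let $e=3$, or let $(W,e)$ be $(F_4,4)$ or $(H_4,5)$. A block of defect at least two is principal, or
else $W\ne E_6$ and the block contains a Galois conjugate of the reflection character. For $(H_4,5)$,
it is the conjugate in which $q$ is an eigenvalue of $ss'$, where $m_{ss'}=5$.
\end{itemize}

We first dispose of the tame case, in any good characteristic. Let $e=2$ and $d(B)=2$. By
Lemma \ref{compare} and (T1), $W=F_4$ and $B$ contains $\chi=\phi_{4,1}$, of defect two.
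Take $K$ of type $B_2$. Then $\Res_K\chi=\rho+2\cdot1$, where $\rho$ has defect zero.

The element $\sum_xu^{-l(x)}T_x\otimes T_{x^{-1}}$ of $\bH\otimes_{\bH_K}\bH$, summed over distinguished
coset representatives, commutes with $\bH$. By the Schur relations, its image in $\bH$ acts in $\chi$
by $c_\chi(c_\rho^{-1}+2P_{W_K}(u)^{-1})$, which is a unit. Thus $B$ is a bimodule summand of
$B\otimes_{\H_K}B$. As $\H_K$ is tame, $B$ is not wild. On the other hand, the trivial
$\bH_K$--lattice is a summand of the restriction of a lattice affording $\chi$, and its stable
endomorphism ring is $\O/(t^2)$. By Lemma \ref{nagao}, $B$ is not finite. So $B$ is tame.

Only wildness remains to be proved. By Lemma \ref{compare}, we assume that $\ell=0$ for the rest of
this section.

\begin{lem}\label{square}
The tensor product of two Brauer line algebras, each with at least two edges, is wild.
\end{lem}
\begin{proof}
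Cutting by idempotents, we may assume that both have two edges. For a simple module $D$ of such an
algebra, $\Ext^j(D,D)$ is $F$ for $j\equiv0,3\pmod4$ and zero otherwise. So the dimension of
$\Ext^j(D\otimes D,D\otimes D)$ is zero for $j\equiv1$ and unbounded for $j\equiv3$. Apply
Corollary \ref{jump}.
\end{proof}

\begin{lem}\label{value}
Suppose that $e=2$ and $K$ has type $A_1^3$, or that $e=3$ and $K$ has type $A_2^2$. Let $w$ be a
Coxeter element of $W_K$. If $\chi(w)\ne0$ for some $\chi\in B$, then $B$ is wild.
\end{lem}
\begin{proof}
Let $a$ be $3$ or $2$ respectively, and let $L$ afford $\chi$. For each character $\psi$ of $W_K$, the
generic degree $P_{W_K}/c_\psi$ takes the value $\psi(w)$ at $q$, as one checks in types $A_1$ and
$A_2$. So the trace $\Tr$ of the identity of $\Res_KL$ has a pole of order $a$. Hence some indecomposable
summand $N$ has $t^{a-1}\sEnd(N)\ne0$. The algebra $\H_K$ is a single block. It is wild, being local
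with three loops in the first case, and by Lemma \ref{square} in the second. Apply Lemma \ref{nagao}.
\end{proof}

\subsection{}
Let $e=2$. In types $E_n$ we use Lemma \ref{value}. The trivial character has value $1$ at $w$.
The character $\phi_{112,3}$ of $E_8$ has value $8$ on the class $3A_1$, and $\phi_{56,3}$ of $E_7$
has value $8$ on the class $(3A_1)''$. So all the blocks of type $E_n$ in (T1) are wild.

Next consider the principal block of $H_3$, with $m_{12}=5$ and $m_{23}=3$. For $k=1,2$, choose
independent vectors $v_1,v_2,v_3$ in $M_k=F^4$ and independent linear forms
$\lambda_1,\lambda_2,\lambda_3$ such that
\[
\lambda_1(v_2)\lambda_2(v_1)=4q\cos^2(k\pi/5),\qquad\lambda_2(v_3)\lambda_3(v_2)=q,
\]
and all other $\lambda_i(v_j)$ vanish. This is possible because the matrix $(\lambda_i(v_j))$ has rank
two. Put $T_iv=-v+\lambda_i(v)v_i$. For adjacent $i,j$, the space $M_k$ is the direct sum of
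$\langle v_i,v_j\rangle$, which carries a two dimensional representation of the dihedral Hecke algebra,
and of $\ker\lambda_i\cap\ker\lambda_j$, on which $T_i=T_j=-1$. Also $T_1$ and $T_3$ commute.
So $M_k$ is an $\H$--module.

A vector outside the line $\bigcap\ker\lambda_i$ generates a submodule containing all the $v_i$.
Thus $M_k$ is uniserial with factors $D,V_k,D$, where $D$ is trivial and $V_k$ is simple of dimension
two. The trace of $(T_1+1)(T_2+1)$ shows that $V_1\not\simeq V_2$. There is also a non--split
self--extension $M_0$ of $D$, on which all the $T_i$ act by the same Jordan block.

Let $\epsilon$ and $\epsilon_k$ be primitive idempotents for $D$ and $V_k$. The modules $M_0,M_1,M_2$
give three surjections $\epsilon B\epsilon\to F[x]/(x^2)$. For $k=1,2$, the ideal
$\epsilon B\epsilon_kB\epsilon$ survives only under the one given by $M_k$. So the quiver of
$\epsilon B\epsilon$ has at least three loops, and $B$ is wild.

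Finally, take $K=B_3$ in $F_4$ and $K=H_3$ in $H_4$. The trivial $\bH_K$--lattice has stable endomorphism
ring $\O/(t^3)$, and the principal block of $\H_K$ is wild. By Lemma \ref{nagao}, the principal blocks of
$F_4$ and $H_4$ are wild.

\subsection{}
Now let $e\ge3$ and $d(B)\ge2$. Then $W\ne H_3$, by (H1). By Lemma \ref{exists} and Theorem
\ref{rank three}, we may assume that some cuspidal block is linked to $B$ and that all such blocks have
rank at most two. The parabolic subalgebras of rank one are semisimple, so $e=m_{ss'}$ for some
$s,s'\in S$, and (T2) applies.

In types $E_n$ we have $e=3$. The trivial character, and the reflection characters of $E_7$ and $E_8$,
have the values $1$, $1$ and $2$ on a Coxeter element of $A_2^2$. So $B$ is wild by Lemma \ref{value}.
The following proposition finishes the proof of Theorem \ref{irreducible}.

\begin{prop}\label{rank four}
Under these assumptions, $B$ is wild if $(W,e)$ is $(F_4,3)$, $(F_4,4)$, $(H_4,3)$ or $(H_4,5)$.
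\end{prop}
\begin{proof}
Here $d(B)=2$. Let $L$ be a $\bB$--lattice affording the trivial character, or the conjugate of the
reflection character given by (T2). In the second case take the standard lattice, spanned by the simple
roots. The determinant of its invariant form is the characteristic polynomial of a Coxeter element,
evaluated at $u$. The roots of that polynomial have order $12$ or $30$, so the determinant is a unit.
In both cases, then, $L$ is self--dual and $\bar L$ is simple. The eigenvalues of $T_s$ show that
$\bar L\not\simeq\bar L^\theta$. Below, congruences are modulo $4$.

\smallskip\noindent
(step 1) Let $J$ run over the pairs $\{s,s'\}$ with $m_{ss'}=e$. The other parabolic subalgebras of rank
at most two are semisimple. The principal block of $\bH_J$ is cuspidal, with characters $1,\rho,\sgn$.
Its non--projective indecomposable lattices are the trivial lattice $X$, the lattice
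$X[2]\simeq X^\theta$, and two mutually dual lattices $X[\pm1]$ affording $\rho$. The lattice $\Res_JL$
is self--dual and affords $1$ or $\rho+2\cdot1$. So it is stably isomorphic to $X$.

Let $|K|=3$. All blocks of $\bH_K$ have defect at most one, and no cuspidal one is linked to $B$.
By Lemma \ref{connected}(2), each non--projective indecomposable summand of $\Res_KL$ therefore stays
non--projective on some $J\subset K$. Such a $J$ is unique unless $K$ has type $A_3$, where the two choices
are conjugate. Hence $\Res_KL$ is projective if $K$ contains no $J$. Otherwise it is stably an
indecomposable lattice $N$ with $\sEnd(N)=F$, and $N$ is a summand of $\Ind_J^KX$.

By (H4), $\dim\sEnd(\Ind_J^KX)\le|N_{W_K}(W_J)/W_J|\le2$. The functor $\sigma=\theta[2]$ permutes the at
most two summands of $\Ind_J^KX$, so $N[4]=\sigma^2N\simeq N$. If $K$ is not of type $A_3$, then (H5) gives
a triangle $\sigma N\to\Ind_J^KX\to N$, which splits because its second map is non--zero. In that case
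$\sigma N\not\simeq N$. Thus:
\begin{itemize}
\item[--] $\sHom(N,N[j])$ is $F$ for $j\equiv0$ and zero otherwise;
\item[--] $\sHom(N,N^\theta[j])$ is zero unless $K$ has type $A_3$ and $j\equiv2$.
\end{itemize}
The non--zero elements of these spaces are isomorphisms, so they have non--zero restriction to each
$J\subset K$.

\smallskip\noindent
(step 2) In (H5) for $W$, the terms $C_2$ and $C_3$ are projective. So there is a triangle
$L^\theta[3]\to Z\to L\to L^\theta[4]$, where $Z$ is the cone of $C_1\to C_0$. Put
\begin{align*}
A^j&=\sHom(L,L[j]),&\Sigma^j&=\sHom(Z,L[j]),\\
\tilde A^j&=\sHom(L,L^\theta[j]),&\tilde\Sigma^j&=\sHom(Z,L^\theta[j]).
\end{align*}
We obtain long exact sequences
\begin{gather*}
\cdots\to\tilde A^{j-4}\to A^j\to\Sigma^j\to\tilde A^{j-3}\to\cdots,\\
\cdots\to A^{j-4}\to\tilde A^j\to\tilde\Sigma^j\stackrel{\partial}{\to}A^{j-3}\to\cdots.
\end{gather*}
By adjunction, $\Sigma^*$ and $\tilde\Sigma^*$ are computed from the kernels and cokernels of the signed
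restriction maps
\[
\bigoplus_K\sHom_{\bH_K}(L,L'[j])\longrightarrow\bigoplus_J\sHom_{\bH_J}(L,L'[j]),
\qquad L'=L,\ L^\theta .
\]
Each $J$ lies in exactly two sets $K$. A set $K$ contains two $J$'s only when it is the subset of type
$A_3$ in $H_4$ and $e=3$.

For $L'=L$ both sides vanish unless $j\equiv0$. The map is then $F^2\to F$, a sum of two such maps, or
$F^3\to F^2$. It is surjective, and its kernel contains a vector with no zero coordinate.
For $L'=L^\theta$ both sides vanish unless $j\equiv2$. The map is then injective and not surjective.
Thus $\Sigma^j\ne0$ exactly for $j\equiv0$, and $\tilde\Sigma^j\ne0$ exactly for $j\equiv3$, and $t$ kills
all these groups.

\smallskip\noindent
(step 3) We have $A^0=\O/(t^2)$ and $\tilde A^0=0$. Also $\tilde A^1=0$, by \eqref{reduction} and
$\Hom(\bar L,\bar L^\theta)=0$. So $A^4\simeq\Sigma^4$, and there is $v\in A^4$ with $tv=0$ whose restriction
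to every $J$ is invertible. The second long exact sequence is linear over $A^*$, acting on $L^\theta$
through $\theta$, and $\tilde\Sigma^{4k+3}=v^k\tilde\Sigma^3$. As $t$ kills $\tilde\Sigma^3$, we have
$\partial\tilde\Sigma^3\subset tA^0$. Therefore
\[
\partial\tilde\Sigma^{4k+3}\subset v^ktA^0=0\qquad(k\ge1).
\]
The exact sequences now show that the length of $A^j\oplus\tilde A^j$ increases strictly along
$j=3,7,11,\dots$. They also show that it does not increase along $j\equiv1$ or along $j\equiv2$.

All these modules are killed by $t^2$. By \eqref{reduction}, the dimension of
$\Ext^j(\bar L,\bar L\oplus\bar L^\theta)$ is bounded for $j\equiv1$ and unbounded for $j\equiv3$.
So $B$ is wild by Corollary \ref{jump}.
\end{proof}

\section{The general case}

\begin{thm}\label{main}
Let $W$ be any finite Coxeter group, and let $F$ be algebraically closed of characteristic zero or of good
characteristic. Let $q\in F^\times$ have order $e\ge2$, and let $B$ be a block of $\H_W(q)$.
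\begin{itemize}
\item[(1)]
If $e\ge3$, then $B$ is
\begin{itemize}
\item[--] finite if $d(B)\le1$,
\item[--] wild if $d(B)\ge2$.
\end{itemize}
\item[(2)]
If $e=2$, then $B$ is
\begin{itemize}
\item[--] finite if $d(B)\le1$,
\item[--] tame if $d(B)=2$,
\item[--] wild if $d(B)\ge3$.
\end{itemize}
\end{itemize}
\end{thm}
\begin{proof}
Write $B=\bigotimes B_i$ according to the irreducible components of $W$, so that $d(B)=\sum d(B_i)$.
Factors of defect zero are matrix algebras and may be discarded. If at most one factor remains, Theorem
\ref{irreducible} applies. If two remain, both of defect one, and $e=2$, then $B$ is Morita--equivalent to
$F[x,y]/(x^2,y^2)$ by Proposition \ref{line}, and is tame.

In all other cases we must prove wildness, and by Lemma \ref{compare} we may take $\ell=0$. Two factors of
defect one with $e\ge3$ are covered by Proposition \ref{line} and Lemma \ref{square}. Otherwise, choose a
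primitive idempotent $\epsilon_i$ in each factor. The local algebra $\epsilon_iB_i\epsilon_i$ has dimension at
least two, and at least three if $d(B_i)\ge2$, by Lemma \ref{three}(2). Either there are three factors, or
there are two and one has defect at least two. So the tensor product of these local algebras has three
loops in its quiver or maps onto $F[x,y]/(x^3,y^2)$. It is wild, and so is $B$.
\end{proof}

By (H1), the largest defect of a block is the multiplicity of $q$ as a root of $P_W$. Hence we obtain
the following.

\begin{cor}\label{poincare}
With $W$, $F$ and $q$ as in Theorem \ref{main}, the algebra $\H_W(q)$ is
\begin{itemize}
\item[--] finite if $(x-q)^2$ does not divide $P_W(x)$ in $F[x]$,
\item[--] tame if $q=-1$ and this root of $P_W(x)$ has multiplicity exactly two,
\item[--] wild otherwise.
\end{itemize}
\end{cor}

Combining Theorem \ref{main} with Proposition \ref{line} gives the conjecture of \cite{A2} for one
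parameter Hecke algebras.

\begin{cor}\label{conjecture}
With $W$, $F$ and $q$ as in Theorem \ref{main}, every finite non--simple block of $\H_W(q)$ is
Morita--equivalent to the Brauer tree algebra of a straight line without exceptional vertex.
\end{cor}

\begin{rem}\label{bad}
In bad characteristic, Corollary \ref{poincare} fails in both directions.

Let $W=G_2$, $\ell=3$ and $q=-1$. Then $q$ is a root of $P_W$ of multiplicity four. But $\H$ is a factor
algebra of $F\langle x,y\rangle/(x^2,y^2)$, so it is special biserial and is not wild.

Let $W=B_6$, $\ell=2$, and let $q$ have odd order $e\ge7$. Then $P_W(q)\ne0$. But the second parameter is
$Q=q=-q$, so the theorem on two parameter algebras in \cite[\S3.2]{A1}, with $f=1$, shows that $\H$ is wild.
In particular, the Poincar\'e polynomial criterion of \cite{A1} must be read with $\ell\ne2$ in type $B$.
\end{rem}

\begin{thebibliography}{EGKL}

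\bibitem[A1]{A1}
S.~Ariki, Hecke algebras of classical type and their representation type,
Proc. London Math. Soc. 91 (2005), 355--413; arXiv:math/0302136.

\bibitem[A2]{A2}
S.~Ariki, Representation type for block algebras of Hecke algebras of classical type,
Adv. Math. 317 (2017), 823--845; arXiv:1512.06358.

\bibitem[AM]{AM}
S.~Ariki and A.~Mathas, The representation type of Hecke algebras of type $B$,
Adv. Math. 181 (2004), 134--159.

\bibitem[CJ]{CJ}
M.~Chlouveraki and N.~Jacon, Defect in cyclotomic Hecke algebras, arXiv:2105.08580.

\bibitem[CB]{CB}
W.~Crawley-Boevey, Tameness of biserial algebras, Arch. Math. 65 (1995), 399--407.

\bibitem[Dr]{Dr}
Yu.~A.~Drozd, Tame and wild matrix problems, Lecture Notes in Math. 832 (1980), 242--258.

\bibitem[EGKL]{EGKL}
F.~Eisele, M.~Geline, R.~Kessar and M.~Linckelmann, On Tate duality and a projective scalar
property of symmetric algebras, Pacific J. Math. 293 (2018), 277--300.

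\bibitem[EN]{EN}
K.~Erdmann and D.~K.~Nakano, Representation type of Hecke algebras of type $A$,
Trans. Amer. Math. Soc. 354 (2002), 275--285.

\bibitem[G1]{G1}
M.~Geck, Brauer trees of Hecke algebras, Comm. Algebra 20 (1992), 2937--2973.

\bibitem[G2]{G2}
M.~Geck, Hecke algebras of finite type are cellular, Invent. Math. 169 (2007), 501--517.

\bibitem[GJ]{GJ}
M.~Geck and N.~Jacon, Representations of Hecke algebras at roots of unity, Springer, 2011.

\bibitem[GP]{GP}
M.~Geck and G.~Pfeiffer, Characters of finite Coxeter groups and Iwahori--Hecke algebras,
Oxford University Press, 2000.

\bibitem[Gs]{Gs}
C.~Geiss, On degenerations of tame and wild algebras, Arch. Math. 64 (1995), 11--16.

\bibitem[HPR]{HPR}
D.~Happel, U.~Preiser and C.~M.~Ringel, Vinberg's characterization of Dynkin diagrams using
subadditive functions with application to DTr-periodic modules,
Lecture Notes in Math. 832 (1980), 280--294.

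\bibitem[K]{K}
S.~Kato, Duality for representations of a Hecke algebra,
Proc. Amer. Math. Soc. 119 (1993), 941--946.

\bibitem[LS]{LS}
M.~Linckelmann and S.~Schroll, A two-sided $q$-analogue of the Coxeter complex,
J. Algebra 289 (2005), 128--134.

\bibitem[LSA]{LSA}
I.~Losev and S.~Shelley-Abrahamson, On refined filtration by supports for rational Cherednik
categories $\mathcal O$, Selecta Math. 24 (2018), 1729--1804.

\bibitem[M1]{M1}
H.~Miyachi, Uno's conjecture for the exceptional Iwahori--Hecke algebras,
RIMS K\^oky\^uroku Bessatsu B11 (2009), 155--177.

\bibitem[M2]{M2}
H.~Miyachi, On blocks of Hecke algebras of type $F_4$ (in Japanese), RIMS K\^oky\^uroku 1382.

\bibitem[N]{N}
E.~Norton, Irreducible representations of rational Cherednik algebras for exceptional Coxeter
groups, part II, arXiv:1612.08080.

\bibitem[Ric]{Ric}
J.~Rickard, The representation type of self-injective algebras,
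Bull. London Math. Soc. 22 (1990), 540--546.

\bibitem[Rin]{Rin}
C.~M.~Ringel, The representation type of local algebras,
Lecture Notes in Math. 488 (1975), 282--305.

\bibitem[U]{U}
K.~Uno, On representations of non-semisimple specialized Hecke algebras,
J. Algebra 149 (1992), 287--312.

\end{thebibliography}
\end{document}
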